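# The small-mass limit of stochastic wave maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Smoluchowski–Kramers approximation for damped stochastic wave maps in every space dimension, with noise of order one and any positive, possibly non-symmetric, friction tensor. The limit is a stochastic harmonic map flow with an explicit noise-induced drift. For compact homogeneous targets, convergence holds along subsequences for all finite-energy data and all times. This covers the three-dimensional inertial Landau–Lifshitz–Gilbert equation. For arbitrary compact targets and smooth data, we obtain optimal rates up to the blow-up time of the limit. The method also treats flat systems with pointwise matrix friction, a case left open by Cerrai and Debussche.

## 1. Introduction

### 1.1 The problem

Let $\mathcal O$ be $\mathbb T^d$, or a smooth bounded domain of $\mathbb R^d$ with Neumann conditions. Let $N\subset\mathbb R^n$ be a compact submanifold without boundary, with tangent projection $P_p$ and second fundamental form $\mathrm{II}_p$. The tension field is $\tau(u)=\Delta u-\sum_j\mathrm{II}_u(\partial_ju,\partial_ju)$. We are given the following smooth functions of $(x,p)\in\bar{\mathcal O}\times N$:

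- a friction tensor $\Gamma:T_pN\to T_pN$ with $\eta\cdot\Gamma\eta\ge\gamma|\eta|^2$, where $\gamma>0$;
- tangent vector fields $f,\sigma_1,\sigma_2,\dots$ with $\sum_i\|\sigma_i\|_{C^k}^2<\infty$ for every $k$.

We write $X(u)$ for $x\mapsto X(x,u(x))$, and $D_\eta$ for the derivative in $p$ in direction $\eta$. With independent Brownian motions $\beta_i$, the stochastic wave map equation with mass $\mu$ is
$$du=v\,dt,\qquad \mu\,dv=\big[\mu\,\mathrm{II}_u(v,v)-\Gamma(u)v+\tau(u)+f(u)\big]dt+\sum_i\sigma_i(u)\,d\beta_i,\tag{W}$$
with deterministic data $(u_0,v_0^\mu)$ taking values in $TN$.

Put $a=\Gamma^{-1}P$ and
$$S=\sum_i\int_0^\infty (D_{\eta_{i,r}}a)\,\eta_{i,r}\,dr,\qquad \eta_{i,r}=e^{-r\Gamma}\sigma_i .$$
We show that the limit of (W) as $\mu\to0$ is
$$du=\big[a(u)\big(\tau(u)+f(u)\big)+S(u)\big]dt+\sum_i(a\sigma_i)(u)\,d\beta_i,\qquad u(0)=u_0.\tag{H}$$

For $\Gamma=\gamma I$, (H) is the Stratonovich harmonic map flow with an extra drift:
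$$\gamma\,du=\Big[\tau(u)+f-\frac1{2\gamma}\sum_i\nabla^N_{\sigma_i}\sigma_i\Big]dt+\sum_i\sigma_i\circ d\beta_i .$$
For $N=S^2$ and $\Gamma\eta=\alpha\eta+p\times\eta$, (W) is the inertial Landau–Lifshitz–Gilbert equation (see [R]) with a random field.

### 1.2 Previous results

- **Flat targets.** Cerrai and Freidlin [CF] treated constant friction, and Bréhier and Lei [BL] obtained rates for additive noise. Cerrai and Xi [CXi] treated one scalar equation with state-dependent friction. Cerrai and Debussche [CD] treated systems whose friction matrix is a functional of $u$ that is constant in space. They state that their method does not cover the local case $\Gamma(x,u(x))$.
- **One particle on a manifold.** Birrell, Hottovy, Volpe and Wehr [BHVW] proved the limit with rate $\mu^{1/2-\varepsilon}$.
- **One global constraint.** Brzeźniak and Cerrai [BC] treated $\|u\|_{L^2}=1$, with data in $H^3\times H^2$. See also [CX1].
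- **Wave maps.** Jiang, Luo, Tang and Zarnescu [JLTZ] proved the deterministic limit for smooth maps into $S^2$, locally in time. Cerrai and Xie [CX2] treated maps $\mathbb R\to S^2$ with noise $\sqrt\mu\,(u\times v)\circ dW$. That noise supplies no energy, and the limit is deterministic.

To my knowledge, the limit of (W) with noise of order one was not known even for smooth maps from a circle into $S^2$.

### 1.3 Results

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathcal O)$, and fix $T>0$. We write $X_\mu=O_P(\epsilon_\mu)$ if
$$\lim_{K\to\infty}\limsup_{\mu\to0}\mathbb P(|X_\mu|>K\epsilon_\mu)=0,$$
and $o_P(1)$ for convergence to zero in probability.

Call $N$ *homogeneous* if it is an orbit of a closed group $G\subset O(n)$, with Lie algebra $\mathfrak g$. Every compact homogeneous Riemannian manifold has this form [M]. For $Y:\mathcal O\to\mathfrak g$, skew-symmetry gives
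$$b(Y,u):=\langle\nabla u,\nabla(Yu)\rangle=\langle\nabla u,(\nabla Y)u\rangle .$$

A **finite-energy solution** of (W) is an adapted $TN$-valued pair $(u,v)$, on some stochastic basis, with the following properties. It is weakly continuous in $H^1\times L^2$, attains the data, and has $v=\partial_tu$. For all $Y\in C^\infty(\bar{\mathcal O};\mathfrak g)$,
$$\mu\,d\langle v,Yu\rangle=\big[\langle f-\Gamma v,Yu\rangle-b(Y,u)\big]dt+\sum_i\langle\sigma_i,Yu\rangle\,d\beta_i .\tag{C}$$
Finally, $E=\frac\mu2\|v\|^2+\frac12\|\nabla u\|^2$ satisfies, almost surely for all $t\le T$,
$$E_t\le E_0+\int_0^t\Big[\langle f-\Gamma v,v\rangle+\frac1{2\mu}\sum_i\|\sigma_i\|^2\Big]ds+\sum_i\int_0^t\langle\sigma_i,v\rangle\,d\beta_i .\tag{E}$$
All coefficients are evaluated at $u$. Equation (C) is (W) tested against Killing fields, the usual conservation-law form [Sh, Fr, BO].

A **weak solution** of (H) is an adapted $N$-valued process, on some stochastic basis, with paths in $C([0,T];L^2)\cap L^\infty(0,T;H^1)$ and with $\tau(u)\in L^2((0,T)\times\mathcal O)$, that satisfies (H) in $L^2$. Here $\tau(u)$ is defined by
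$$\langle\tau(u),\phi\rangle=-\langle\nabla u,\nabla(P_u\phi)\rangle,\qquad\phi\in C^\infty(\bar{\mathcal O};\mathbb R^n).$$

**Theorem A (finite energy, all times).** *Let $d\ge1$, let $N$ be homogeneous, let $u_0\in H^1$, and assume $\sup_\mu\sqrt\mu\|v_0^\mu\|<\infty$. Finite-energy solutions exist for every $\mu>0$. For any family $u_\mu$ of such solutions:*

1. *$\sup_{t\le T}\|\nabla u_\mu(t)\|=O_P(1)$.*
2. *Every sequence $\mu\to0$ has a subsequence along which $u_\mu$ converges in law in $C([0,T];L^2)$. Every such limit is a weak solution of (H).*
3. *If $d=1$, weak solutions of (H) are pathwise unique, and the whole family converges in law.*

**Theorem B (flat systems with local friction).** *Let $N=\mathbb R^n$, and let $\mathcal O$ be a smooth bounded domain with Dirichlet conditions. Let $\sigma_i=\lambda(p)q_i(x)$, where $q_i|_{\partial\mathcal O}=0$ and $\sum_i\|q_i\|_{C^k}^2<\infty$ for all $k$. Assume that $\Gamma$, $f$ and the matrix $\lambda$ are bounded with all their derivatives. Then Theorem A holds, with $H^1_0$ in place of $H^1$ and the usual weak formulations. Part 3 holds for $d\le2$.*

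**Theorem C (every compact target, optimal rates).** *Let $\mathcal O=\mathbb T^d$ and let $N$ be any compact target. Let $u_0$ be smooth, and let $\sqrt\mu\,v_0^\mu$ be bounded in every $C^k$. Then (W) and (H), driven by the same $\beta_i$, have unique maximal smooth solutions $u_\mu$ and $u$, with lifetimes $\zeta_\mu$ and $\zeta$. For every bounded stopping time $\varrho<\zeta$, we have $\mathbb P(\zeta_\mu\le\varrho)\to0$, and for all $k,q<\infty$,*
$$\sup_{t\le\varrho}\|u_\mu-u\|_{C^k}=O_P\big(\sqrt{\mu\log(1/\mu)}\big),\qquad \|u_\mu-u\|_{L^q(0,\varrho;C^k)}=O_P(\sqrt\mu).$$
*Both rates are optimal. Moreover, $\zeta=\infty$ if $d=1$, or if $\Gamma=\gamma I$ and $N$ has nonpositive sectional curvature.*

Uniqueness of the limit is not claimed outside the stated cases. Weak harmonic map flows can be non-unique in dimension three even without noise [Co]. Space-time white noise is not covered.

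### 1.4 Method

The key idea of [BC] is that the centripetal term $\mu|\partial_tu|^2$ survives the limit, and that Itô's formula for the squared momentum identifies it. We use this in Lemma 4 and in Section 6.3. Related correctors appear in [BHVW, CD].

In [BC, CD] the uniform bounds come from estimates in $H^3\times H^2$. These are unavailable for wave maps with singularities, and (E) gives only $\|\nabla u\|^2=O_P(1/\mu)$.

The main new step is Proposition 3. We subtract from $v$ its thermal part, written as a Killing field whose coefficient is smoothed at scale $\sqrt\mu$. The Killing structure removes the cubic terms that the energy cannot control. At this scale, the squared smoothing error offsets the factor $1/\mu$ in (E).

## 2. A Gronwall lemma

Constants $C,c$ do not depend on $\mu\in(0,1)$. The letter $M$ denotes a continuous local martingale starting at $0$, which may change from line to line.

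**Lemma 1.** *Let $X,\mathcal D,g,h\ge0$ be progressive processes, $x_0\ge0$ a constant, and $\theta\le T$ a stopping time, all depending on $\mu$. Suppose that*
$$X_t+\int_0^t\mathcal D\le x_0+\int_0^t(gX+h)+M_t<\infty\qquad(t\le\theta).$$
*If $\int_0^\theta g=O_P(1)$ and $x_0+\int_0^\theta h=O_P(\epsilon_\mu)$, then $\sup_{t\le\theta}X_t+\int_0^\theta\mathcal D=O_P(\epsilon_\mu)$.*

*Proof.* Let $\bar X$ be the middle expression. Stop when $\int g$ exceeds $K$ or $x_0+\int h$ exceeds $K\epsilon_\mu$. Up to that time, the product rule gives
$$0\le e^{-\int g}\bar X\le K\epsilon_\mu+\int e^{-\int g}\,dM.$$
The right side is a nonnegative local martingale. It therefore exceeds $K^2\epsilon_\mu$ with probability at most $1/K$. ∎

The same proof shows that $X$ cannot blow up while $\int(g+h)$ stays bounded.

## 3. The uniform energy bound

In Sections 3 and 4, $N$ is homogeneous and $(u,v)=(u_\mu,v_\mu)$ is a finite-energy solution.

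### 3.1 The thermal field

Let $\mathfrak X$ be the Hilbert space of tangent fields in $H^\ell(\mathcal O\times N;\mathbb R^n)$, with norm $|\cdot|_*$. Choose $\ell$ so large that $\mathfrak X\subset C^2$. Then $\sum_i|\sigma_i|_*^2<\infty$, and $\Gamma$ and $a$ act boundedly on $\mathfrak X$. The operator norm of $e^{-r\Gamma}$ decays exponentially, because derivatives in $(x,p)$ contribute only powers of $r$.

Define the $\mathfrak X$-valued Gaussian process $\xi$ by
$$\mu\,d\xi=-\Gamma\xi\,dt+\sum_i\sigma_i\,d\beta_i,\qquad\xi_0=0.$$
Equivalently,
$$\xi\,dt=\sum_i a\sigma_i\,d\beta_i-\mu\,d(a\xi).\tag{3.1}$$

Put $\rho=\sqrt\mu\,|\xi|_*$. The Itô isometry gives $\mathbb E\rho_t^2\le C$, and Gaussianity gives $\mathbb E\rho_t^4\le C$. The drift of $|\mu\xi|_*^4=\mu^2\rho^4$ is at most $C\mu(1+\rho^4)$. With Lemma 1, this yields
$$\int_0^T\rho^4\,dt=O_P(1),\qquad\sup_{t\le T}\mu\rho^2=o_P(1).\tag{3.2}$$

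### 3.2 Approximation by Killing fields

The map $\mathfrak g\ni Y\mapsto Yp\in\mathbb R^n$ has range $T_pN$, so it has constant rank. Its pseudoinverse $\Lambda_p:\mathbb R^n\to\mathfrak g$ is therefore smooth in $p$, and $(\Lambda_p\phi)p=P_p\phi$. For $X\in\mathfrak X$, set $\hat X(x,p)=\Lambda_pX(x,p)$. Then $X(u)=\hat X(u)u$.

Let $J=e^{\mu\Delta}$. It contracts the $L^2$ norm, the $L^\infty$ norm and the Dirichlet energy. It also satisfies the standard heat semigroup bounds
$$\|h-Jh\|+\mu\|\Delta Jh\|\le C\sqrt\mu\,\|\nabla h\|,\qquad\|\nabla Jh\|_{L^q}\le C\mu^{-1/2}\|h\|_{L^q}\quad(q=2,\infty).\tag{3.3}$$

For $u\in H^1(\mathcal O;N)$ and $h\in L^2$ tangent along $u$, define
$$\begin{aligned}
Y_X&=J\big(\hat X(u)\big),& Y_X'[h]&=J\big(D_h\hat X(u)\big),\\
K_X&=Y_Xu,& K_X'[h]&=Y_X'[h]u+Y_Xh,\\
F_X&=b(Y_X,u),& F_X'[h]&=b(Y_X'[h],u)+2\langle\nabla u,(\nabla Y_X)h\rangle-\langle h,(\Delta Y_X)u\rangle .
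\end{aligned}$$
These are all linear in $X$. Since $Y_X$ takes values in $\mathfrak g$, the field $K_X$ is tangent along $u$.

**Lemma 2.** *Let $A=1+\|\nabla u\|$ and $|X|_*,|Z|_*\le1$. Then*
$$\|K_X\|_\infty\le C,\qquad\|K_X-X(u)\|\le C\sqrt\mu\,A,\qquad\|K'_X[h]\|\le C\|h\|,$$
$$|F_X|\le CA^2,\qquad|F_X'[h]|\le C\mu^{-1/2}A\|h\|,\qquad|F_X'[K_Z]|\le CA^2 .$$
*Along a finite-energy solution, $Y_X\in H^1$, $K_X\in L^2$ and $F_X$ are Lipschitz in time, with derivatives $Y_X'[v]$, $K_X'[v]$ and $F_X'[v]$.*

*Proof.* We have $\|\hat X(u)\|_\infty\le C$ and $\|\nabla(\hat X(u))\|\le CA$. So (3.3) gives the first three bounds, and also
$$\|\nabla Y_X\|\le CA,\qquad\|\nabla Y_X\|_\infty\le C\mu^{-1/2},$$
$$\|\Delta Y_X\|\le C\mu^{-1/2}A,\qquad\|\nabla Y_X'[h]\|\le C\mu^{-1/2}\|h\|.$$
These imply the fourth and fifth bounds.

For $h,u\in H^1\cap L^\infty$ and $Y=Y_X$, integration by parts and skew-symmetry give
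$$2\langle\nabla u,(\nabla Y)h\rangle-\langle h,(\Delta Y)u\rangle=\langle\nabla u,(\nabla Y)h\rangle+\langle\nabla h,(\nabla Y)u\rangle .\tag{3.4}$$
There is no boundary term, because $Y$ satisfies the Neumann condition. For tangent $h\in H^1\cap L^\infty$ we also have $\|\nabla Y_X'[h]\|\le C(\|\nabla h\|+A\|h\|_\infty)$. Hence
$$|F_X'[h]|\le CA\big(\|\nabla h\|+A\|h\|_\infty\big).$$
Since $\|\nabla K_Z\|\le CA$, the choice $h=K_Z$ gives the sixth bound.

Along a solution, $u$ is Lipschitz in $L^2$, so the chain rule applies to $Y_X$ and $K_X$. For $F_X$, fix $Y=Y_X(t)$ and note that $b(Y,\cdot)$ is quadratic. The increment $b(Y,u_{t+\delta})-b(Y,u_t)$ therefore equals the left side of (3.4), with $h=u_{t+\delta}-u_t$ and with $u$ replaced by $(u_t+u_{t+\delta})/2$.

Add $b(Y_X(t+\delta)-Y_X(t),u_{t+\delta})$. The bounds above show that $F_X$ is Lipschitz. Now divide by $\delta$. For almost every $t$, $h/\delta\to v_t$ strongly in $L^2$, while $\nabla u$ is weakly continuous. This gives the derivative. ∎

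### 3.3 The modified energy

**Proposition 3.** *Let $w=v-K_\xi$ and $H=\frac\mu2\|w\|^2+\frac12\|\nabla u\|^2$. Then*
$$\sup_{t\le T}H_t+\int_0^T\|w\|^2dt=O_P(1).$$

*Proof.* Put $V=K_\xi$. By the product rule,
$$\mu\,dV=R\,dt+\sum_iK_{\sigma_i}\,d\beta_i,\qquad R=-K_{\Gamma\xi}+\mu K_\xi'[v].$$
Therefore
$$d\Big(\frac\mu2\|V\|^2\Big)=\Big[\langle V,R\rangle+\frac1{2\mu}\sum_i\|K_{\sigma_i}\|^2\Big]dt+dM .$$

By density, (C) holds for $Y\in H^1$. So the functional $Y\mapsto\mu\langle v,Yu\rangle$ is an Itô process in $(H^1)^*$. Pair it with the $H^1$-valued Itô process $Y_\xi$. Since $\langle v,Y_\xi v\rangle=0$, we get
$$d\big(\mu\langle v,V\rangle\big)=\Big[\langle f-\Gamma v,V\rangle-F_\xi+\langle v,R\rangle+\frac1\mu\sum_i\langle\sigma_i(u),K_{\sigma_i}\rangle\Big]dt+dM .$$

Now $H=E-\mu\langle v,V\rangle+\frac\mu2\|V\|^2$. Combining these two identities with (E) gives
$$H_t\le E_0+\int_0^t\Big[\langle f-\Gamma v-R,w\rangle+\frac1{2\mu}\sum_i\|\sigma_i(u)-K_{\sigma_i}\|^2+F_\xi\Big]ds+M_t .\tag{3.5}$$
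We estimate the three integrands with Lemma 2, using $A^2\le C(1+H)$.

*First integrand.* We have
$$f-\Gamma v-R=-\Gamma w+f+\big(K_{\Gamma\xi}-\Gamma(u)K_\xi\big)-\mu K_\xi'[w+V].$$
Both $K_{\Gamma\xi}$ and $\Gamma(u)K_\xi$ are within $C\rho A$ of $(\Gamma\xi)(u)$ in $L^2$. The last term has norm at most $C\rho(\sqrt\mu\|w\|+\rho)$. So the first integrand is at most
$$-\tfrac{3\gamma}4\|w\|^2+C(1+\rho^4)(1+H).$$

*Second integrand.* It is at most $CA^2\sum_i|\sigma_i|_*^2$.

*Third integrand.* By (3.1) and the product rule,
$$\int_0^tF_\xi\,ds=M_t-\mu F_{a\xi}(t)+\mu\int_0^t\big(F'_{a\xi}[w]+F'_{a\xi}[K_\xi]\big)ds .$$
Here
$$\mu|F'_{a\xi}[w]|\le C\rho A\|w\|,\qquad\mu|F'_{a\xi}[K_\xi]|\le C\rho^2A^2,\qquad\mu|F_{a\xi}|\le C_0\sqrt\mu\,\rho\,(1+H).$$

Let $\theta=T\wedge\inf\{t:C_0\sqrt\mu\,\rho_t\ge\frac12\}$. By (3.2), $\mathbb P(\theta<T)\to0$. For $t\le\theta$, (3.5) becomes
$$\frac12(1+H_t)+\frac\gamma2\int_0^t\|w\|^2ds\le1+E_0+C\int_0^t(1+\rho^4)(1+H)\,ds+M_t .$$
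Lemma 1 and (3.2) finish the proof. ∎

This proves part 1 of Theorem A.

## 4. Identification of the limit

Set $y=v-\xi(u)$. By Lemma 2, $\|y-w\|\le C\rho A$. Hence
$$\int_0^T\|y\|^2dt=O_P(1),\qquad\sup_{t\le T}\mu\|y\|=o_P(1).\tag{4.1}$$

The next lemma adapts the squared-momentum identity of [BC, Section 9].

**Lemma 4.** *Let $q$ be a bounded symmetric bilinear map from $\mathfrak X\times\mathfrak X$ to $C^1_b(\bar{\mathcal O}\times N)$, scalar or vector valued. Put*
$$q^\sharp(X,Z)=\int_0^\infty q(e^{-r\Gamma}X,e^{-r\Gamma}Z)\,dr,\qquad\bar q=\sum_iq^\sharp(\sigma_i,\sigma_i).$$
*Then*
$$\sup_{t\le T}\Big\|\int_0^t\big[\mu q(\xi,\xi)-\bar q\big](u)\,ds\Big\|=o_P(1).$$

*Proof.* We have $2q^\sharp(\Gamma X,X)=q(X,X)$. Itô's formula therefore gives
$$\begin{aligned}d\big[\mu^2q^\sharp(\xi,\xi)(u)\big]={}&\big[\bar q-\mu q(\xi,\xi)\big](u)\,dt+\mu^2D_v\big[q^\sharp(\xi,\xi)\big](u)\,dt\\&+2\mu\sum_iq^\sharp(\xi,\sigma_i)(u)\,d\beta_i .\end{aligned}$$
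The process on the left has norm at most $C\mu\rho^2$. The second drift has norm at most $C\sqrt\mu\,\rho^2(\sqrt\mu\|y\|+\rho)$. The martingale has quadratic variation at most $C\mu\int\rho^2$. Now apply (3.2) and (4.1). ∎

Let $U=\bar q$ for $q(X,X)=D_XX$. We derive two relations, each uniform in $t\le T$.

First, $du=(y+\xi(u))\,dt$ and (3.1) give
$$u_t=u_0+\int_0^t\big[y+\mu D_v(a\xi)(u)\big]ds+\sum_i\int_0^t(a\sigma_i)(u)\,d\beta_i-\mu(a\xi_t)(u_t).$$
Substitute $v=y+\xi(u)$. The term $\mu D_y(a\xi)$ has norm at most $C\sqrt\mu\,\rho\|y\|$, so its integral is $o_P(1)$. The last term is $o_P(1)$ by (3.2). Since $D_\xi(a\xi)=(D_\xi a)\xi+aD_\xi\xi$, Lemma 4 gives, in $L^2$,
$$u_t=u_0+\int_0^t\big[y+(S+aU)(u)\big]ds+\sum_i\int_0^t(a\sigma_i)(u)\,d\beta_i+o_P(1).\tag{4.2}$$

Second, fix a smooth $Y$ and subtract the differential of $\mu\langle\xi(u),Yu\rangle$ from (C). The noise terms cancel, and $\xi\cdot Y\xi=0$. Thus
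$$\mu\frac d{dt}\langle y,Yu\rangle=\langle f-\Gamma y-\mu D_v\xi,Yu\rangle-b(Y,u)-\mu\langle\xi(u),Yy\rangle .$$
The same estimates, and Lemma 4 with $q(X,X)=D_XX\cdot Y(x)p$, give
$$\int_0^t\big[\langle\Gamma y+U(u)-f,Yu\rangle+b(Y,u)\big]ds=o_P(1).\tag{4.3}$$

**Compactness.** By (4.2), $u_\mu$ differs by $o_P(1)$ from a process that is $O_P(1)$ in $C^{1/4}([0,T];L^2)$. It is also $O_P(1)$ in $L^\infty(0,T;H^1)$. Along any sequence $\mu\to0$, it is therefore tight in $C([0,T];L^2)$. By (4.1), $\int_0^\cdot y_\mu$ is tight in $C([0,T];H^{-1})$.

Apply Skorokhod's theorem jointly to these two processes, the Brownian motions, and the real random variable $\sup_t\|\nabla u_\mu\|+\int_0^T\|y_\mu\|^2$. Along a subsequence, almost surely:

- $u_\mu\to u$ in $C([0,T];L^2)$, boundedly in $L^\infty(0,T;H^1)$;
- $y_\mu\rightharpoonup y$ in $L^2((0,T)\times\mathcal O)$;
- the Brownian motions converge uniformly.

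The limit $u$ takes values in $N$, and $y$ is tangent along $u$. Independence of future increments passes to the limit. So the limiting $\beta_i$ are Brownian motions for the filtration generated by $(u,\int y,\beta)$.

Stochastic integrals converge in probability when the Brownian motions converge uniformly and the integrands converge in $L^2(0,T)$ in probability [DGT, Lemma 2.1]. Every other term in (4.2) and (4.3) contains at most one weakly convergent factor. Both relations therefore hold for the limit, with no error term.

**The equation.** Let $h=\Gamma y+P_uU(u)-f$. By (4.3) and density, for almost every $t$ we have $\langle h,Yu\rangle=-b(Y,u)$ for all $Y\in H^1$. The choice $Y=\Lambda_u\phi$ gives $\tau(u)=h\in L^2((0,T)\times\mathcal O)$.

Thus $y+aU=a(\tau(u)+f)$, and (4.2) becomes (H). This proves part 2 of Theorem A.

## 5. Existence, uniqueness and the flat case

For any compact $N$, extend $\Gamma$ to a smooth, uniformly positive matrix field on $\bar{\mathcal O}\times\mathbb R^n$. We take it equal to $\Gamma P+(I-P)$ on $N$ and to $I$ for large $|p|$. Extend $f$, $\sigma_i$ and $\mathrm{II}$ smoothly with compact support, using the nearest-point projection and a fixed cutoff.

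### 5.1 Existence of finite-energy solutions

We use penalization, following [Sh, Fr, BO]. Fix $\mu$. Let $\Phi\ge0$ be a smooth truncation of $\operatorname{dist}(\cdot,N)^2$ that vanishes only on $N$. It is $G$-invariant, so $\nabla\Phi(p)\cdot Yp=0$ for $Y\in\mathfrak g$. Consider $du=v\,dt$ with
$$\mu\,dv=\big[\Delta u-\kappa\nabla\Phi(u)-\Gamma(e^{\Delta/\kappa}u)v+f(u)\big]dt+\sum_i\sigma_i(u)\,d\beta_i .$$

The nonlinearities are locally Lipschitz on $H^1\times L^2$, with linear growth. So there is a global mild solution $(u_\kappa,v_\kappa)$. By Itô's formula it satisfies (C) and (E), with the modified friction and with $\kappa\int\Phi(u_\kappa)$ added to $E$. By Lemma 1, this energy is bounded in probability on $[0,T]$, uniformly in $\kappa$.

Hence $u_\kappa$ is tight in $C([0,T];L^2)$. By (C), the functionals $j_\kappa(t):Y\mapsto\langle v_\kappa,Yu_\kappa\rangle$ are tight in $C([0,T];(H^\ell)^*)$ for large $\ell$. Use Skorokhod's theorem as in Section 4. Along a subsequence $\kappa\to\infty$, we get $(u_\kappa,j_\kappa)\to(u,j)$ almost surely, with bounded energies. The penalty forces $u$ to take values in $N$.

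For each $t$, every weak limit point $\tilde v$ of $v_\kappa(t)$ satisfies $\langle\tilde v,Yu(t)\rangle=j(t)(Y)$ for all smooth $Y$. This determines $v(t):=P_{u(t)}\tilde v$ uniquely, and $v$ is adapted and weakly continuous. The derivative $\partial_tu$ is tangent and satisfies the same relation for almost every $t$, so $v=\partial_tu$. Equation (C) now passes to the limit.

Since $\sigma_i(u(t))$ is tangent, $\langle\sigma_i(u_\kappa),v_\kappa\rangle\to\langle\sigma_i(u),v\rangle$ for every $t$. By dominated convergence, this also holds in $L^2(0,T;\ell^2)$. So the martingale in (E) converges. Weak lower semicontinuity of the energy and of the dissipation then gives (E).

### 5.2 Uniqueness

Let $d\le2$, and let $u,\tilde u$ be weak solutions of (H) with paths in $L^2(0,T;H^2)$. Put
$$e=u-\tilde u,\qquad g=1+|\nabla u|^2+|\nabla\tilde u|^2+|\Delta\tilde u|.$$
Ladyzhenskaya's inequality $\|h\|_{L^4}^2\le C\|h\|\|h\|_{H^1}$ shows that $g\in L^2((0,T)\times\mathcal O)$.

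Since $\tau(u)$ is tangent, we may replace $a\tau$ by $\Gamma^{-1}\tau$. The extended matrix $\Gamma^{-1}$ is uniformly positive on $\mathbb R^n$. Itô's formula, one integration by parts and Young's inequality give
$$d\|e\|^2+c\|\nabla e\|^2dt\le C\int g|e|^2dx\,dt+dM\le C\|g\|\|e\|\|e\|_{H^1}\,dt+dM .$$
Thus $d\|e\|^2\le C(1+\|g\|^2)\|e\|^2dt+dM$, and $e=0$ by the proof of Lemma 1.

If $d=1$, every weak solution has this regularity. Indeed, $u_{xx}=\tau(u)+\mathrm{II}_u(u_x,u_x)$, so
$$\|u_x\|_\infty\le\|u_{xx}\|_{L^1}\le C\big(\|\tau(u)\|+\|u_x\|^2\big),\qquad\|u_{xx}\|\le\|\tau(u)\|+C\|u_x\|_\infty\|u_x\|.\tag{5.1}$$
Pathwise uniqueness implies uniqueness in law (Yamada–Watanabe). This completes the proof of Theorem A. ∎

### 5.3 Proof of Theorem B

The Killing fields are now translations. We make the following replacements:

- take $Y\in H_0^1(\mathcal O;\mathbb R^n)$ and $b(Y,u)=\langle\nabla u,\nabla Y\rangle$;
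- replace $Yu$ by $Y$, and replace the action of $Y$ on tangent vectors by $0$;
- take $\hat X=X$, and let $J$ be the Dirichlet heat semigroup.

Thus $K_X=Y_X$ and $F_X'[h]=b(Y_X'[h],u)-\langle h,\Delta Y_X\rangle$.

We also need a new space $\mathfrak X$. The map $\iota(x,p)=(x,\Gamma(x,p),\lambda(p))$ takes values in $\bar{\mathcal O}\times\mathcal K$, where $\mathcal K$ is a bounded open convex set of pairs of matrices with uniformly positive first entries. Let
$$\mathfrak X=\{\tilde X\circ\iota:\ \tilde X\in H^\ell(\mathcal O\times\mathcal K;\mathbb R^n),\ \tilde X=0\text{ on }\partial\mathcal O\times\mathcal K\},$$
with the quotient Hilbert norm. For large $\ell$, it embeds in $C_b^2$ and has the properties listed in Section 3.1.

For $X\in\mathfrak X$ and $h\in H_0^1\cap L^\infty$, both $X(u)$ and $D_hX(u)$ lie in $H_0^1$. So the proof of Lemma 2 applies, with (3.4) replaced by $-\langle h,\Delta Y\rangle=\langle\nabla h,\nabla Y\rangle$.

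Boundedness of $u$ was used only for the factor $u$ in $Yu$ and its derivatives, and that factor is now absent. Sections 3.3, 4 and 5.1 (with $\Phi=0$) therefore apply unchanged. Finally, $\tau(u)=\Delta u\in L^2$ gives $u\in L^2(0,T;H^2)$, so Section 5.2 applies when $d\le2$. ∎

## 6. Proof of Theorem C

### 6.1 Preliminaries

We use the extended coefficients of Section 5, and let $\gamma$ denote the positivity constant of the extended $\Gamma$. In this section $a$ is its inverse. Let $Q$ be the symmetric bilinear form with $Q(\eta,\eta)=(D_\eta a)\eta+a\,\mathrm{II}(\eta,\eta)$, and put
$$Q^\sharp(\eta,\eta')=\int_0^\infty Q(e^{-r\Gamma}\eta,e^{-r\Gamma}\eta')\,dr,\qquad S=\sum_iQ^\sharp(\sigma_i,\sigma_i).$$
For tangent $\eta$ we have $(D_\eta P)\eta=\mathrm{II}(\eta,\eta)$. Hence this $S$ agrees on $N$ with the drift in (H).

Write $L=\tau+f$, $\mathcal A=aL+S$ and $\mathcal B_i=a\sigma_i$. The extended equation (H) is
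$$du=\mathcal A(u)\,dt+\sum_i\mathcal B_i(u)\,d\beta_i.$$

Let $\langle g,h\rangle_k=\sum_{|\alpha|\le k}\langle\partial^\alpha g,\partial^\alpha h\rangle$. Fix an integer $s>d/2+1$, and let $k\ge s$. We use Moser's inequalities
$$\|\partial^\alpha g\,\partial^{\alpha'}h\|\le C\big(\|g\|_\infty\|h\|_l+\|g\|_l\|h\|_\infty\big)\qquad(|\alpha|+|\alpha'|\le l),$$
$$\|\varphi(u)\|_l\le C(\|u\|_\infty)\,\|\varphi\|_{C^l}\,(1+\|u\|_l).$$

If a matrix field $B$ satisfies $\eta\cdot B\eta\ge c_0|\eta|^2$, the Leibniz rule then gives
$$\langle h,Bh\rangle_k\ge c_0\|h\|_k^2-C\|h\|_k\big(\|\nabla B\|_\infty\|h\|_{k-1}+\|\nabla B\|_{k-1}\|h\|_\infty\big).\tag{6.1}$$
Write $B\Delta h=\operatorname{div}(B\nabla h)-\nabla B\cdot\nabla h$, and use $|\langle h,g\rangle_k|\le C\|h\|_{k+1}\|g\|_{k-1}$. Then (6.1) gives
$$\langle h,B\Delta h\rangle_k\le-c_0\|\nabla h\|_k^2+C\|h\|_{k+1}\big(\|\nabla B\|_\infty\|h\|_k+\|\nabla B\|_{k-1}\|\nabla h\|_\infty\big).\tag{6.2}$$

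The term $a(u)(L(u)-\Delta u)$ has $H^{k-1}$ norm at most $C(1+\|\nabla u\|_\infty)(1+\|u\|_k)$. It is also Lipschitz from bounded sets of $H^k$ to $H^{k-1}$. So (6.2) has two consequences. First, with $C$ depending on $\|u\|_\infty$,
$$\langle u,a(u)L(u)\rangle_k\le-c\|u\|_{k+1}^2+C(1+\|\nabla u\|_\infty^2)(1+\|u\|_k^2).\tag{6.3}$$
Second, for $e=z-u$, with $C$ depending on $\|z\|_k$ and $\|u\|_k$,
$$\langle e,\mathcal A(z)-\mathcal A(u)\rangle_k+\sum_i\|\mathcal B_i(z)-\mathcal B_i(u)\|_k^2\le C(1+\|u\|_{k+1}^2)\|e\|_k^2 .\tag{6.4}$$

**Local solutions of the extended (H).** Replace $u$ by its projection onto a ball of $H^k$ everywhere except in $\Delta u$. In the triple $H^{k+1}\subset H^k\subset H^{k-1}$, the truncated drift is continuous, has linear growth, and is coercive by (6.2). The noise is bounded, and (6.4) holds with a uniform constant.

Under these hypotheses, [LR, Theorem 1.1] gives a unique global solution with paths in $C(H^k)\cap L^2(H^{k+1})$. Removing the truncation gives a unique maximal solution. By (6.3),
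$$d\|u\|_k^2+c\|u\|_{k+1}^2dt\le C(1+\|\nabla u\|_\infty^2)(1+\|u\|_k^2)\,dt+dM .\tag{6.5}$$
So the lifetime $\zeta$ does not depend on $k$. It is finite only if $\|u\|_\infty$ or $\int\|\nabla u\|_\infty^2dt$ blows up.

**Local solutions of (W).** The extended equation is semilinear, and its nonlinearities are locally Lipschitz on $H^{k+1}\times H^k$. They grow linearly while $\|u\|_s+\|v\|_s$ is bounded. So there is a unique smooth solution, which exists until that quantity blows up.

To see that it stays in $N$, let $\pi$ be the nearest-point projection and put $\nu=u-\pi(u)$. By Itô's formula, the drift and noise coefficients of $\mu\,d(\partial_t\nu)-\Delta\nu\,dt$ are smooth functions of $(x,u,v,\nabla u)$. They vanish when $u\in N$ and $v,\partial_ju\in T_uN$.

Up to a localizing time, these coefficients are therefore bounded by $C_\mu(|\nu|+|\partial_t\nu|+|\nabla\nu|)$. The wave energy estimate and Gronwall's lemma give $\nu=0$.

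### 6.2 Uniform estimates

In this subsection $u=u_\mu$ and $m=\mu v_\mu$, so that
$$dm=\big[-\mu^{-1}\big(\Gamma m-\mathrm{II}(m,m)\big)+L(u)\big]dt+\sum_i\sigma_i(u)\,d\beta_i .$$
Take $T\ge\varrho$ and $R>\|u_0\|_s$, and set
$$\theta=T\wedge\inf\{t:\|u\|_s\ge R\ \text{ or }\ \|m\|_s\ge\mu^{1/4}\}.$$
Then $\theta<\zeta_\mu$. We work on $[0,\theta]$, with $\mu$ small depending on $k$ and $R$.

By (6.1), interpolation and $\|m\|_\infty\le C\mu^{1/4}$,
$$\langle m,\Gamma m-\mathrm{II}(m,m)\rangle_k\ge\frac\gamma2\|m\|_k^2-C(1+\|u\|_k^2)\|m\|_\infty^2 .\tag{6.6}$$
In $L^2$, the same inequality holds without the last term.

Suppose in addition that $\|u\|_k\le R'$. Since $\|m\|_\infty^2\le\varepsilon\|m\|_k^2+C_\varepsilon\|m\|^2$, there is an equivalent inner product $(\cdot,\cdot)=\langle\cdot,\cdot\rangle_k+C_{R'}\langle\cdot,\cdot\rangle$ for which
$$\big(m,\Gamma m-\mathrm{II}(m,m)\big)\ge c\,(m,m).\tag{6.7}$$

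**Step 1: $\sup_{t\le\theta}\|u\|_k=O_P(1)$ for every $k$.** Moser's and Young's inequalities give
$$\|m\|_k\|L(u)-\Delta u\|_k\le\varepsilon\mu^{-1}\|m\|_k^2+C_\varepsilon\mu(1+\|u\|_{k+1}^2).\tag{6.8}$$

First take $k=s$ and $R'=R$, and let $X=(m,m)+\mu(\nabla u,\nabla u)$. In Itô's formula for $X$, the terms containing $\Delta u$ cancel. By (6.7) and (6.8),
$$dX+c\mu^{-1}\|m\|_s^2\,dt\le C(1+X)\,dt+dM .$$
By Lemma 1, the process $g=1+\mu^{-1}\|m\|_\infty^2$ satisfies $\int_0^\theta g=O_P(1)$.

For general $k$, let $X_k=\|m\|_k^2+\mu\|\nabla u\|_k^2$. The same computation, now using (6.6), gives
$$dX_k+c\mu^{-1}\|m\|_k^2\,dt\le Cg\,(1+\|u\|_k^2+X_k)\,dt+dM .\tag{6.9}$$

Next, the product rule gives
$$d(u+am)=\big[aL+\mu^{-1}Q(m,m)\big]dt+\sum_i\mathcal B_i\,d\beta_i .\tag{6.10}$$
So $I_k=\|u\|_k^2+2\langle u,am\rangle_k$ has drift
$$2\big\langle u,aL+\mu^{-1}Q(m,m)\big\rangle_k+2\mu^{-1}\langle m,am\rangle_k .$$
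Put $\omega=\|m\|_k+(1+\|u\|_k)\|m\|_\infty$. Then $\|am\|_k\le C\omega$ and $\|Q(m,m)\|_k\le C\|m\|_\infty\,\omega$. Together with (6.3), this gives
$$dI_k\le\big[C\mu^{-1}\|m\|_k^2+Cg\,(1+\|u\|_k^2)\big]dt+dM .\tag{6.11}$$

Let $\mathcal E=1+I_k+C_1X_k$. For $C_1$ large and $\mu$ small, $\mathcal E\ge\frac12(1+\|u\|_k^2+X_k)$. By (6.9) and (6.11), $d\mathcal E\le Cg\,\mathcal E\,dt+dM$. Lemma 1 proves the claim.

**Step 2: for all $k$ and $q<\infty$,**
$$\sup_{t\le\theta}\|m\|_k=O_P\big(\sqrt{\mu\log(1/\mu)}\big),\qquad\int_0^\theta\|m\|_k^q\,dt=O_P(\mu^{q/2}).\tag{6.12}$$

By Step 1, we may also stop when $\|u\|_{k+2}$ reaches a large constant $R'$. Then $\|L(u)\|_k\le C$. By (6.7), the process $Z=\mu^{-1}(m,m)$ satisfies
$$Z_0\le C,\qquad dZ\le\mu^{-1}(C-cZ)\,dt+dM,\qquad d[M]\le C\mu^{-1}Z\,dt .$$
For a small fixed $\delta>0$, Itô's formula gives
$$de^{\delta Z}+\mu^{-1}e^{\delta Z}dt\le C\mu^{-1}dt+dM .$$
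By Lemma 1, $\sup e^{\delta Z}=O_P(1/\mu)$ and $\int e^{\delta Z}dt=O_P(1)$. These imply (6.12).

### 6.3 Convergence

Now let $u$ denote the solution of the extended (H). Following the idea of [BC], we correct $u_\mu$ by a quadratic function of the momentum:
$$z=u_\mu+a(u_\mu)m+Q^\sharp(u_\mu)(m,m).$$
Since $2Q^\sharp(\Gamma m,m)=Q(m,m)$, the last term cancels $\mu^{-1}Q(m,m)$ in (6.10). Its Itô correction is exactly $S(u_\mu)$. Hence
$$dz=[\mathcal A(z)+r_0]\,dt+\sum_{i\ge1}[\mathcal B_i(z)+r_i]\,d\beta_i,$$
where
$$\begin{aligned}
r_0&=\mathcal A(u_\mu)-\mathcal A(z)+2Q^\sharp(m,L)+\mu^{-1}\big[2Q^\sharp(m,\mathrm{II}(m,m))+(D_mQ^\sharp)(m,m)\big],\\
r_i&=\mathcal B_i(u_\mu)-\mathcal B_i(z)+2Q^\sharp(m,\sigma_i).
\end{aligned}$$

By Steps 1 and 2, there are random constants $C_\mu=O_P(1)$ such that, on $[0,\theta]$,
$$\|z-u_\mu\|_{k+2}\le C_\mu\|m\|_{k+2},\qquad\sum_{i\ge0}\|r_i\|_k^2\le C_\mu\big(\|m\|_{k+2}^2+\mu^{-2}\|m\|_k^6\big).$$
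By (6.12), the time integral of the last expression is $O_P(\mu)$. Also $\|z(0)-u_0\|_k^2\le C\mu$. Itô's formula, (6.4) and Lemma 1 now give
$$\sup_{t\le\theta\wedge\varrho}\|z-u\|_k=O_P(\sqrt\mu).$$
With (6.12) and Sobolev embedding, this proves both rates on $[0,\theta\wedge\varrho]$.

Given $\varepsilon>0$, choose $R$ so that $\sup_{t\le\varrho}\|u\|_s<R-1$ with probability at least $1-\varepsilon$. On that event, $\theta<\varrho$ forces $\|u_\mu-u\|_s\ge1$ or $\|m\|_s\ge\mu^{1/4}$ at time $\theta$. Both have probability tending to zero. Hence $\limsup_{\mu\to0}\mathbb P(\theta<\varrho)\le\varepsilon$.

This proves $\mathbb P(\zeta_\mu\le\varrho)\to0$ and both rates on $[0,\varrho]$. It also shows that $u$ takes values in $N$, so $u$ solves (H).

### 6.4 Optimality and global existence

**Optimality.** Take $N=S^1$, $\Gamma=1$, $f=0$, one unit tangent field $\sigma$, a constant $u_0$, and $v_0^\mu=0$. The angles satisfy $\varphi_\mu-\varphi=-\mu\dot\varphi_\mu$. In law, this process is $\sqrt\mu\,\chi(t/\mu)$, where $\chi$ is a standard Ornstein–Uhlenbeck process.

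Its $L^q(0,T)$ norm is of order $\sqrt\mu$, by ergodicity. Its supremum is of order $\sqrt{\mu\log(1/\mu)}$, by the classical growth of Ornstein–Uhlenbeck maxima.

**The case $d=1$.** Since $a\tau$ is tangent, $\langle u_{xx},a\tau\rangle=\langle\tau,a\tau\rangle$. Itô's formula therefore gives
$$d\|u_x\|^2+c\|\tau(u)\|^2dt\le C(1+\|u_x\|^2)\,dt+dM .$$
By Lemma 1 and (5.1), $\int_0^{T\wedge\zeta}\|u_x\|_\infty^2dt<\infty$ almost surely. So $\zeta=\infty$.

**Nonpositive curvature and $\Gamma=\gamma I$.** Let $e=1+|\nabla u|^2$. The Bochner formula of Eells and Sampson [ES] gives $2\nabla u\cdot\nabla\tau(u)\le\Delta e$. Hence
$$de\le(\gamma^{-1}\Delta e+Ce)\,dt+\sum_ic_i\,d\beta_i,\qquad\sum_ic_i^2\le Ce^2 .$$
It follows that $d\int e^q\le C_q\big(\int e^q\big)dt+dM$. So every norm $\|\nabla u\|_{L^q}$, $q<\infty$, is almost surely bounded on $[0,T\wedge\zeta)$.

While $\|\nabla u\|_{L^q}$ is bounded, the Gagliardo–Nirenberg inequalities give
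$$\|\nabla u\|_\infty\le C\|u\|_{s+1}^\alpha,\qquad\|u\|_s\le C\|u\|_{s+1}^{1-1/s},\qquad\alpha=\frac{d/q}{s-d/2+d/q}.$$
Choose $q$ so large that $\alpha<1/s$. In (6.5) with $k=s$, the drift on the right is then at most $c\|u\|_{s+1}^2+C$. So $\|u\|_s$ cannot blow up, and $\zeta=\infty$. ∎
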